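\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Below the logarithmic exponent]{Brunn--Minkowski inequalities below the logarithmic exponent}
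\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n$ there is an exponent $p_n<0$ such that, for $p_n<p<0$, the $L_p$-Brunn--Minkowski and $L_p$-Minkowski inequalities hold for all centered convex bodies with homothetic inertia ellipsoids. No symmetry or regularity is assumed. The $L_p$-Minkowski problem can have infinitely many solutions for every $p<0$, but it follows that in our range a centered solution is determined by the shape of its inertia ellipsoid, and that it is origin-symmetric whenever the data are even. Both conclusions carry over to the capillary $L_p$-Minkowski problem.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 2$, and write $\bbB$ and $\bbS$ for the unit ball and the unit sphere of $\bbR^n$. A convex body is a compact convex set with non-empty interior. The volume, the support function and the surface area measure of a convex body $K$ are denoted by $V(K)$, $h_K$ and $S_K$. We collect its first and second moments in
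\[
m(K)=(m_1(K),m_2(K))=\frac{1}{V(K)}\left(\int_K x\,dx,\ \int_K x\otimes x\,dx\right).
\]

We call $K$ centered if $m_1(K)=0$. Its inertia ellipsoid is then $m_2(K)^{1/2}\bbB$, up to a dimensional factor. Thus two centered bodies have homothetic inertia ellipsoids precisely when
\begin{equation}\label{position}
m_2(L)=\lambda^2m_2(K)\quad\text{for some }\lambda>0.
\end{equation}
Any two bodies in isotropic position satisfy \eqref{position}, so this condition puts no restriction on the affine types of $K$ and $L$.

When the origin is interior to $K$, the $L_p$-surface area measure and the normalized cone-volume measure of $K$ are
\[
dS_{p,K}=h_K^{1-p}\,dS_K,\qquad d\bar V_K=\frac{h_K\,dS_K}{nV(K)}.
\]
For $0<h\in C(\bbS)$, let $[h]=\{x:\ip{x}{u}\leq h(u)\ \forall u\in\bbS\}$ be the Wulff shape of $h$. The $L_p$-combination of two such bodies is
\[
(1-t)\cdot K+_pt\cdot L=\left[\left((1-t)h_K^p+th_L^p\right)^{\frac1p}\right],\quad t\in[0,1],
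\]
which is read as $[h_K^{1-t}h_L^t]$ when $p=0$.

The logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12} was recently proved for origin-symmetric bodies in \cite{OAI26}. We use the following extension, due to Liu, Sun and Xiong \cite[Thms. 1.1, 1.2]{LSX26}.

\begin{thm}[Centered logarithmic inequalities]\label{log thm}
Let $K,L$ be centered convex bodies and $t\in(0,1)$. Then
\[
V([h_K^{1-t}h_L^t])\geq V(K)^{1-t}V(L)^t,\qquad \int_{\bbS}\log\frac{h_L}{h_K}\,d\bar V_K\geq\frac1n\log\frac{V(L)}{V(K)}.
\]
In either inequality, equality holds if and only if $K=K_1\oplus\cdots\oplus K_r$ and $L=a_1K_1\oplus\cdots\oplus a_rK_r$, where the $K_i$ are centered convex bodies in complementary subspaces and $a_i>0$.
\end{thm}

Inequalities of this kind govern uniqueness in the $L_p$-Minkowski problem, posed by Lutwak \cite{Lut93}, in which one looks for a body $K$ with $S_{p,K}$ equal to a given measure. For existence when $p<1$, see \cite{CW06,BLYZ13,BBCY19}. Uniqueness among origin-symmetric bodies was obtained for $p$ close to $1$ through the work of Kolesnikov and Milman \cite{KM22} and of Chen, Huang, Li and Liu \cite{CHLL20}; see also \cite{Put21}. By \cite{LSX26}, it now holds among centered bodies for $0<p<1$, and for $p=0$ up to dilations of direct summands.

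For negative $p$ the situation is different. Uniqueness is known for special data, such as constant densities with $p>-n$ \cite{BCD17} and origin-symmetric bodies with pinched curvature \cite{Mil25}. In general it fails, even among origin-symmetric bodies \cite{JLW15,LLL22,Mil24}. Feng, Hu and Shan \cite{FHS26} have shown that a generic even measure has infinitely many origin-symmetric solutions for every $p<0$. In the present paper, we prove that for an interval of negative exponents, the same for all data, this failure is entirely accounted for by the inertia ellipsoid.

\begin{thm}\label{main}
For every $n\geq2$ there exists $p_n<0$ with the following property. Let $p_n<p<0$ and $t\in(0,1)$, and let $K,L\subset\bbR^n$ be centered convex bodies with homothetic inertia ellipsoids. Then
\begin{equation}\label{BM}
V((1-t)\cdot K+_pt\cdot L)\geq\left((1-t)V(K)^{\frac pn}+tV(L)^{\frac pn}\right)^{\frac np}
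\end{equation}
and
\begin{equation}\label{Mink}
\left(\int_{\bbS}\left(\frac{h_L}{h_K}\right)^p\,d\bar V_K\right)^{\frac1p}\geq\left(\frac{V(L)}{V(K)}\right)^{\frac1n}.
\end{equation}
In either inequality, equality holds if and only if $L$ is a dilate of $K$.
\end{thm}

For bodies of equal volume satisfying \eqref{position}, both inequalities are stronger than their logarithmic counterparts. They yield a uniqueness theorem with no hypothesis on the prescribed measure.

\begin{thm}\label{unique}
Let $p_n<p<0$.
\begin{enumerate}
\item If two centered convex bodies have the same $L_p$-surface area measure and homothetic inertia ellipsoids, then they coincide.
\item A centered convex body whose $L_p$-surface area measure is even is origin-symmetric.
\end{enumerate}
\end{thm}

Hence, for any measure, the set of centered solutions injects into the finite-dimensional space $SL(n)/SO(n)$. Moreover, although uniqueness is lost as soon as $p$ becomes negative, the symmetry of centered solutions is not.

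Theorem \ref{unique} also applies in the halfspace. Let $\theta\in(0,\frac\pi2)$ and $\bbS_\theta=\{u\in\bbS:u_n\geq\cos\theta\}$. Let $\Sigma\subset\{x_n\geq0\}$ be a smooth, strictly convex capillary hypersurface with contact angle $\theta$, and let $\widehat\Sigma$ be the convex body it encloses together with $\{x_n=0\}$. With the Gauss curvature $\cK$ regarded as a function of the normal, the capillary $L_p$-Minkowski problem is
\begin{equation}\label{cap eq}
h_{\widehat\Sigma}^{1-p}\,\cK^{-1}=\phi\quad\text{on }\bbS_\theta.
\end{equation}
Mei, Wang and Weng \cite{MWW25} solved it for $p=1$. Hu and Ivaki \cite{HI25} solved it for $-n<p<1$ when $\phi$ is even, that is, invariant under $(x',x_n)\mapsto(-x',x_n)$, by iterating capillary curvature image operators. They also drew attention to the lack of uniqueness results for this boundary value problem. We call $\Sigma$ centered if the centroid of $\widehat\Sigma$ lies on the $x_n$-axis, which is the case for the solutions of \cite{HI25}, and we put
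\[
J(\Sigma)=\left(\int_{\widehat\Sigma}x_n^2\,dx\right)^{-1}\int_{\widehat\Sigma}x'\otimes x'\,dx.
\]

\begin{cor}\label{cap}
Let $\theta\in(0,\frac\pi2)$, $p_n<p<0$ and $0<\phi\in C^\infty(\bbS_\theta)$. A centered solution $\Sigma$ of \eqref{cap eq} is determined by the matrix $J(\Sigma)$. If $\phi$ is even, then every centered solution is even.
\end{cor}

Neither hypothesis of Theorem \ref{main} can be dropped for any $p<0$: inequality \eqref{Mink} fails when $K=[-1,1]^n$ and $L$ is either a different centered coordinate box of the same volume or a small translate of $K$. We also stress what is not proved here. The exponent $p_n$ comes from a compactness argument, and we have no explicit value for it. Necessarily $p_n\geq-2$ (Remark \ref{hexagon}), and we do not know whether it can be chosen independent of $n$. Theorem \ref{unique} says nothing about solutions that are not centered.

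Compactness and Theorem \ref{log thm} alone do not give Theorem \ref{main}. They handle pairs $K,L$ that stay apart. When $L$ approaches $K$, however, the deficit in the logarithmic inequality and the cost of lowering the exponent both tend to zero, and one needs a spectral gap strictly larger than the logarithmic one. No such gap exists at a direct sum, and there is no uniform one near a direct sum.

Our main step is to prove a uniform gap for the variations that preserve the first and second moments. We work in the moment coordinates of \cite{OAI26}, where the tensor computation behind the logarithmic inequality leaves the energy of a matrix field as a remainder. This remainder was used in \cite{LSX26} to identify the equality cases, by showing that the field is constant in the limit. We combine it with the fact that a weighted mean of the same field is the first variation of $m_2$, and obtain a coercive estimate that is uniform over all bodies. We then integrate this estimate along Minkowski segments between strongly isomorphic polytopes, a class also used in \cite{Put21}. The intermediate bodies are neither centered nor isotropic, but their moments deviate only to second order.

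\section{An infinitesimal inequality}
For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. Repeated coordinate indices are summed, and $(DW)_{ij}=\partial_jW_i$.

\begin{defn}
A probability measure $d\mu=e^{-U}dx$ on $\bbR^n$ is called regular if its barycenter is the origin, $U$ is smooth, and $D^2U\geq\varepsilon I$ for some $\varepsilon>0$. We write $\E$ for integration against $\mu$. For a vector field $W$ we put $\delta W=\ip{DU}{W}-\dive W$, and we let $\delta$ act on matrix fields row by row.
\end{defn}

We need three facts about a regular measure, all of which are proved in \cite[Sec. 3.1]{LSX26}. They build on \cite{BB13,CEK15,Kla14,Fat19,OAI26}.
\begin{enumerate}[(a)]
\item There is a smooth convex function $\varphi$, the moment potential of $\mu$, such that $D\varphi$ is a diffeomorphism of $\bbR^n$ pushing $e^{-\varphi}dz$ forward to $\mu$. Thus
\begin{equation}\label{MA}
\det D^2\varphi=\exp(U\circ D\varphi-\varphi).
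\end{equation}
The matrix field $\tau=D^2\varphi\circ(D\varphi)^{-1}$ satisfies $0<\tau\leq 4\varepsilon^{-1}I$ and $\delta\tau=x$.
\item For $v\in C_c^\infty(\bbR^n)$, set
\begin{equation}\label{fields}
P=\tau D^2v,\qquad B=P\tau,\qquad W=\delta B,\qquad w=\delta W.
\end{equation}
Then $W\circ D\varphi$ is a gradient field.
\item The functions $w$ obtained in this way form a dense subspace of the orthogonal complement of the affine functions in $L^2(\mu)$.
\end{enumerate}

By (b), the matrix $(DW)\tau$ is symmetric. Hence $DW$ and $P$ are both self-adjoint for the inner product $\tau^{-1}$, and $X\mapsto(\tr X^2)^{1/2}$ is a Euclidean norm on such matrices. For a function $g$ and for the field $P$ we write
\[
|\nabla g|_\tau^2=\ip{\tau Dg}{Dg},\qquad |\nabla P|_\tau^2=\tau_{kl}\tr\left(\tau^{-1}(\partial_kP)\,\tau\,(\partial_lP)^T\right).
\]
The Brascamp--Lieb inequality \cite{BL76} for $e^{-\varphi}$ states that
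\begin{equation}\label{BL}
\Var_\mu g\leq\E|\nabla g|_\tau^2
\end{equation}
for bounded, locally Lipschitz $g$. Since $\tau$ is bounded, $\delta\tau=x$ and a cutoff argument give
\begin{equation}\label{stein}
\E\tr(\tau D^2g)=\E\ip{x}{Dg}
\end{equation}
for all smooth $g$ with $(1+|x|)|Dg|+|D^2g|\in L^1(\mu)$. In particular, $\E\tau=\E[x\otimes x]$.

The first inequality in the next lemma is the tensor estimate of \cite{OAI26}, with the remainder retained as in \cite{LSX26}. Bounds like the second go back to \cite{Kla14}. We include the proofs.

\begin{lemma}\label{tensor}
Let $\mu$ be regular and $v\in C_c^\infty(\bbR^n)$. Put $\cR=\E\tr(D^2U\,B\tau^{-1}B)$. Then
\begin{equation}\label{tensor ineq}
\E\tr(DW)^2\geq\cR+\E\tr(DW-P)^2+\tfrac12\E|\nabla P|_\tau^2.
\end{equation}
Moreover,
\begin{equation}\label{second moment}
\|\tr\tau\|_{L^2(\mu)}\leq\sqrt2\,\E|x|^2.
\end{equation}
\end{lemma}

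\begin{proof}
Let $G$ and $H$ be smooth matrix fields, with $H$ compactly supported. From $\partial_j(\delta G)_i=(\delta\partial_jG)_i+U_{jk}G_{ik}$ and integration by parts, we get
\begin{equation}\label{parts}
\E\tr(D(\delta G)H)=\E[\partial_jG_{ik}\,\partial_kH_{ji}]+\E\tr(D^2U\,HG).
\end{equation}
Apply this to $(G,H)=(B,P)$ and to $(G,H)=(\tau,P^2)$. In both cases $HG=B\tau^{-1}B$, and therefore
\begin{equation}\label{two parts}
\begin{gathered}
2\E\tr(DW\,P)-\E\tr P^2=\cR+\E Z,\\
Z:=2\partial_jB_{ik}\,\partial_kP_{ji}-\partial_j\tau_{ik}\,\partial_k(P^2)_{ji}.
\end{gathered}
\end{equation}
Both $Z$ and $|\nabla P|^2_\tau$ are invariant under linear changes of coordinates. So, at a given point, we may assume $\tau=I$ and $D^2v=\operatorname{diag}(\lambda_1,\ldots,\lambda_n)$. Since $\tau^{-1}$ is the Hessian of the Legendre transform of $\varphi$, the tensor $C_{ijk}=\partial_k\tau_{ij}$ is totally symmetric at this point. With no summation,
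\begin{gather*}
\partial_kP_{ji}=v_{ijk}+\lambda_iC_{ijk},\qquad \partial_jB_{ik}=v_{ijk}+(\lambda_i+\lambda_k)C_{ijk},\\
\partial_k(P^2)_{ji}=(\lambda_i+\lambda_j)\partial_kP_{ji}.
\end{gather*}
For a triple $(i,j,k)$, let $\bar\lambda$ and $\sigma^2_{ijk}$ be the mean and the variance of the three numbers $\lambda_i,\lambda_j,\lambda_k$, and put $X_{ijk}=v_{ijk}+\bar\lambda C_{ijk}$. Averaged over the permutations of the triple, $(\lambda_i-\bar\lambda)^2$ gives $\sigma_{ijk}^2$ and $(\lambda_i-\bar\lambda)(\lambda_j-\bar\lambda)$ gives $-\frac12\sigma_{ijk}^2$. Hence
\begin{align*}
Z&=\sum_{i,j,k}(v_{ijk}+\lambda_iC_{ijk})\left(2v_{ijk}+(\lambda_i-\lambda_j+2\lambda_k)C_{ijk}\right)\\
&=\sum_{i,j,k}\left(2X_{ijk}^2+\tfrac12\sigma_{ijk}^2C_{ijk}^2\right)\geq\frac12\sum_{i,j,k}\left(X_{ijk}^2+\sigma_{ijk}^2C_{ijk}^2\right)=\frac12|\nabla P|^2_\tau.
\end{align*}
Together with \eqref{two parts}, this proves \eqref{tensor ineq}.

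For \eqref{second moment}, fix $e\neq0$ and put $g=\ip{\tau e}{e}$. We use \eqref{parts} with $G=\tau$ and $H=\zeta\,\tau ee^T$, where $\zeta\geq0$ is smooth with compact support. The last term in \eqref{parts} is non-negative. At a point where $\tau=I$,
\[
\partial_j\tau_{ik}\,\partial_kH_{ji}=\ip{Dg}{D\zeta}+\zeta\sum_{j,k}(C_{ijk}e_i)^2\geq\ip{Dg}{D\zeta}+\zeta\frac{|Dg|^2}{g}.
\]
Taking $\zeta=\gamma^2g$ with a cutoff function $\gamma$, we find
\[
\E[\gamma^2g^2]\geq2\E[\gamma^2|\nabla g|_\tau^2]-2\E[\gamma g|\nabla\gamma|_\tau|\nabla g|_\tau].
\]
Let $\gamma\uparrow1$ with $\sup|D\gamma|\to0$. As $\tau$ is bounded, we obtain $2\E|\nabla g|_\tau^2\leq\E g^2$. Then \eqref{BL} gives $\E g^2\leq2(\E g)^2=2(\E\ip{x}{e}^2)^2$. Summing the resulting bounds for $\|g\|_{L^2(\mu)}$ over an orthonormal basis proves \eqref{second moment}.
\end{proof}

\begin{defn}
Let $K$ be a centered convex body. We say that regular measures $d\mu_j=e^{-U_j}dx$ approximate $K$ if $U_j\to\log V(K)$ in $C^1_{\mathrm{loc}}(\inte K)$ and $\sup_j\int|x|^2\,d\mu_j<\infty$.
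\end{defn}

In this situation $\mu_j$ converges in total variation to the uniform probability measure on $K$.

\begin{lemma}\label{interior}
Suppose $\mu_j$ approximate $K$. Then, along a subsequence, $\tau_j$ and $\tau_j^{-1}$ are uniformly bounded on each compact subset of $\inte K$.
\end{lemma}

\begin{proof}
Translate the moment potential $\varphi_j$ so that its minimum is at the origin, and put $\varrho_j=e^{-\varphi_j}$. For $x=D\varphi_j(z)$, convexity gives $\ip{x}{z}\geq0$ and $\varphi_j(y)-\varphi_j(0)\geq\ip{x}{y}_+-\ip{x}{z}$. Since $\int\ip{D\varphi_j}{z}\varrho_j\,dz=n$, integration against $\varrho_j$ yields
\begin{equation}\label{coercive}
\varphi_j(y)-\varphi_j(0)\geq\int\ip{x}{y}_+\,d\mu_j(x)-n\geq c|y|-n,
\end{equation}
with $c>0$ independent of $j$.

The integrals $\int|D\varrho_j|=\int|x|\,d\mu_j$ are bounded. By the Sobolev inequality, so are the integrals $\int\varrho_j^s$ with $s=\frac{n}{n-1}$. Log-concavity implies $\varrho_j(z/s)^s\geq\varrho_j(z)\varrho_j(0)^{s-1}$, and hence $\varrho_j(0)$ is bounded. In view of \eqref{coercive}, the functions $\varrho_j$ have a common bounded, integrable majorant. By compactness in $BV$, a subsequence converges in $L^1$ and almost everywhere to a bounded probability density $\varrho$.

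Choose $R$ with $K\subset R\bbB$. Then $\int_{|x|>R}|x|\,d\mu_j\to0$, so $|D\varrho_j|\leq R\varrho_j$ up to an error that tends to zero in $L^1$. It follows that $|D\varrho|\leq R\varrho$ in the sense of measures. Thus $\varrho$ is Lipschitz and, by Gr\"onwall's lemma, positive everywhere. Consequently, $\varphi_j\to\varphi:=-\log\varrho$ locally uniformly and $D\varphi_j\to D\varphi$ almost everywhere, and $D\varphi$ pushes $e^{-\varphi}dz$ forward to the uniform measure on $K$. A finite convex function with this property is unique up to translation \cite{CEK15}. By \cite[Thm. 1.1]{BB13}, it is smooth, and $D\varphi:\bbR^n\to\inte K$ is a diffeomorphism.

In particular, $D\varphi_j\to D\varphi$ locally uniformly. So on each fixed ball, for large $j$, the values of $D\varphi_j$ lie in a fixed compact subset of $\inte K$, and the right-hand side of \eqref{MA} lies between two positive constants. The sublevel sets of $\varphi_j$ are bounded uniformly in $j$ by \eqref{coercive}. Caffarelli's interior $C^{1,\alpha}$ estimate \cite{Caf91}, applied on these sets, shows that the right-hand side of \eqref{MA} is locally bounded in $C^\alpha$. His $C^{2,\alpha}$ estimate \cite{Caf90} then bounds $D^2\varphi_j$ locally, and \eqref{MA} bounds its inverse. Finally, if $\Omega\subset\inte K$ is compact, then $\varphi-\ip{x}{\cdot}$ is coercive uniformly in $x\in\Omega$. Hence the minimum points $(D\varphi_j)^{-1}(x)$ of $\varphi_j-\ip{x}{\cdot}$ stay in a fixed ball, and the claim follows.
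\end{proof}

The next estimate is what brings the inertia ellipsoid into play: $2\E B$ will turn out to be the first variation of $m_2$.

\begin{lemma}\label{rigidity}
Suppose $\mu_j$ approximate $K$. Then there is a constant $C$ such that, along a subsequence, the fields \eqref{fields} associated with $\mu_j$ satisfy
\begin{equation}\label{rigid ineq}
\E\tr P^2\leq C\left(\E|\nabla P|_\tau^2+|\E B|^2\right),\quad\forall v\in C_c^\infty(\bbR^n).
\end{equation}
\end{lemma}

\begin{proof}
We pass to the subsequence of Lemma \ref{interior}, take $j$ large, and drop the index $j$. Put
\[
Y=\E|\nabla P|_\tau^2,\qquad \rho=(\tr P^2)^{\frac12},\qquad \bar\rho=\E\rho.
\]
Note that $\rho=|\tau^{1/2}D^2v\,\tau^{1/2}|$. Thus $\rho$ is Lipschitz, and
\[
\rho\leq|P|,\qquad |B|\leq\rho\tr\tau,\qquad |\nabla\rho|_\tau\leq|\nabla P|_\tau.
\]
By \eqref{BL}, $\|\rho-\bar\rho\|_{L^2(\mu)}\leq\sqrt Y$.

Let $0<\eta<\frac1{4n}$ and $\Omega=(1-\eta)K$, so that $\mu(\bbR^n\setminus\Omega)\leq2n\eta<\frac12$ for large $j$. Let $A$ be the Lebesgue average of $P$ over $\Omega$. The Poincar\'e inequality on the convex set $\Omega$ and Lemma \ref{interior} give
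\[
\int_\Omega|P-A|^2\,d\mu\leq C_\eta Y.
\]
Integrating $\bar\rho\leq|\rho-\bar\rho|+|P-A|+|A|$ over $\Omega$, we get
\begin{equation}\label{rho bar}
\bar\rho\leq|A|+C_\eta\sqrt Y.
\end{equation}

We estimate $\E B-A\,\E\tau=\E[(P-A)\tau]$ separately on $\Omega$ and on its complement. On the complement, $|(P-A)\tau|\leq(\rho+|A|)\tr\tau$. Hence
\[
|\E B-A\,\E\tau|\leq\|\tr\tau\|_{L^2(\mu)}\left(C_\eta\sqrt Y+\sqrt{2n\eta}\,(\bar\rho+|A|)\right).
\]
By \eqref{second moment}, the first factor is bounded independently of $j$ and $\eta$. Also $\E\tau=\E[x\otimes x]\geq cI$, with $c>0$ independent of $j$ and $\eta$. Using \eqref{rho bar}, we arrive at
\[
c|A|\leq|\E B|+C_\eta\sqrt Y+C\sqrt\eta\,|A|,
\]
where $C$ does not depend on $\eta$. Fix $\eta$ so small that the last term can be absorbed. Since $\E\tr P^2\leq\bar\rho^2+Y$, the claim follows from \eqref{rho bar}.
\end{proof}

\begin{defn}\label{def poly}
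Let $K$ be a simple polytope containing the origin in its interior, with outer unit facet normals $u_1,\ldots,u_k$ and support numbers $h=(h_1,\ldots,h_k)$. For $y\in\bbR^k$, put
\[
K(y)=\{x:\ip{u_i}{x}\leq y_i,\ i=1,\ldots,k\},
\]
and let $V_i,V_{ij}$ denote the partial derivatives of $V=V(K(y))$ at $y=h$. Given $a\in\bbR^k$, primes denote derivatives along $s\mapsto K(h+sa)$ at $s=0$. We define
\[
Q=-(\log V)'',\qquad N=\frac1V\sum_i\frac{a_i^2}{h_i}V_i.
\]
\end{defn}

Here $V_i$ is the area of the $i$-th facet. The Brunn--Minkowski inequality says that $Q\geq0$, and the infinitesimal form of Theorem \ref{log thm} is $Q\geq N$ when $m_1=m_1'=0$.

\begin{lemma}\label{gap}
There are constants $\epsilon_0,c,C>0$, depending only on $n$, with the following property. If $K$ is a simple polytope with $\frac13\bbB\subset K\subset(n+3)\bbB$ and $|m_1(K)|\leq\epsilon_0$, then
\begin{equation}\label{gap ineq}
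Q\geq(1+c)N-C|m'|^2,\quad\forall a\in\bbR^k.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{gap ineq} under the assumptions
\begin{equation}\label{normalized}
m_1=0,\qquad m_1'=0,\qquad \tfrac14\bbB\subset K\subset(n+4)\bbB.
\end{equation}
Indeed, in general we replace $K(h+sa)$ by its translate by $-m_1-sm_1'$. This leaves $Q$ unchanged. The new value of $|m'|$ is at most $C|m'|$, and the new value of $\sqrt N$ is at least $(1-C\epsilon_0)\sqrt N-C|m'|$. For small $\epsilon_0$, the general case then follows from Young's inequality, with a smaller $c$.

Assume \eqref{normalized}. For large $q$, put $\psi_i(x)=\exp(q(\ip{u_i}{x}-h_i))$. For a polynomial $\chi$, consider
\[
Z_q^\chi(h,\xi)=\int_{\bbR^n}\chi\exp\Big(-\sum_i\psi_i-\frac{|x|^2}{2q}-\ip{\xi}{x}\Big)dx.
\]
The probability density $\gamma(s)=\exp(s-e^s)$ satisfies $\int_r^\infty\gamma=\exp(-e^r)$. Hence
\[
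Z_q^\chi(h,\xi)=\int_{\bbR^k}\left(\int_{K(y)}\chi e^{-\frac{|x|^2}{2q}-\ip{\xi}{x}}dx\right)\prod_iq\gamma(q(y_i-h_i))\,dy.
\]
Since $K$ is simple, its vertices depend linearly on $y$ near $h$, so there the inner integral is a smooth function of $(y,\xi,\frac1q)$. For all $y$ and for $|\xi|\leq1$, it is bounded by $Ce^{C|y|}$. The kernel and its first two derivatives are bounded by $Cq^{k+2}e^{-q|y-h|}$. Splitting the outer integral with a cutoff function near $h$, we conclude that, as $q\to\infty$,
\begin{equation}\label{C2 conv}
Z_q^\chi(h,\xi)\to\int_{K(h)}\chi e^{-\ip{\xi}{x}}dx
\end{equation}
together with the $h$-derivatives of order at most two, uniformly for $|\xi|\leq1$.

Let $\xi_q$ be the minimum point of the strictly convex function $Z^1_q(h,\cdot)$. Since $K$ is centered, $\xi_q\to0$. The probability measure $d\mu_q=e^{-U}dx$ with
\[
U=\sum_i\psi_i+\frac{|x|^2}{2q}+\ip{\xi_q}{x}+\log Z_q^1(h,\xi_q)
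\]
is regular, and these measures approximate $K$.

We claim that there is $C_0=C_0(n)$ such that, for each polytope $K$ as above, \eqref{rigid ineq} holds for $\mu_q$ with $C=C_0$ once $q$ is large enough. Otherwise, there are such polytopes $K_j$ for which \eqref{rigid ineq} with $C=j$ fails for arbitrarily large $q$. We may assume that $K_j$ converges to a centered convex body $K_\infty$. Choose such a value $q_j$ so large that $\|U-\log V(K_j)\|_{C^1}\leq\frac1j$ on $(1-\frac1j)K_j$ and $\E|x|^2\leq2(n+4)^2$. The resulting measures approximate $K_\infty$, contrary to Lemma \ref{rigidity}.

From now on $K$ and $a$ are fixed, $\mu=\mu_q$, and $o(1)$ refers to $q\to\infty$. Put $F=q\sum_ia_i\psi_i$. Differentiating $Z_q^\chi$ in $h$ with $\xi=\xi_q$ frozen, we obtain from \eqref{C2 conv} that
\begin{equation}\label{limits}
\begin{gathered}
q^2\sum_ia_i^2\E\psi_i-\Var_\mu F\to Q,\qquad \E[Fx]\to0,\\
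\E[(F-\E F)\,x\otimes x]\to m_2',\\
q\E\psi_i\to\frac{V_i}{V},\qquad q\E[\psi_i\ip{u_i}{x}]\to\frac{h_iV_i}{V}.
\end{gathered}
\end{equation}
Let $F^\perp$ be the component of $F$ orthogonal to the affine functions. By the second limit, $F-\E F-F^\perp$ is a linear function whose coefficients tend to zero. By (c), we may choose $v=v_q$ so that $\|w-F^\perp\|_{L^2(\mu)}\leq\frac1q$. Then
\[
2\E[wF]-\E w^2=\E(F^\perp)^2-\E(w-F^\perp)^2=\Var_\mu F+o(1),
\]
and two integrations by parts give
\begin{equation}\label{mean B}
2\E B=\E[w\,x\otimes x]=m_2'+o(1).
\end{equation}
We also have
\[
\E[wF]=q^2\sum_ia_i\E[\psi_i\ip{u_i}{W}],\qquad \E w^2=\E\ip{D^2U\,W}{W}+\E\tr(DW)^2.
\]
Since $D^2U\geq q^2\sum_i\psi_i\,u_i\otimes u_i$, the first limit in \eqref{limits} implies
\begin{equation}\label{Q lower}
Q+o(1)\geq q^2\sum_i\E\left[\psi_i(a_i-\ip{u_i}{W})^2\right]+\E\tr(DW)^2.
\end{equation}
All terms on the right are non-negative. By the Cauchy--Schwarz inequality, $q\E[\psi_i(a_i-\ip{u_i}{W})]=O(q^{-1/2})$. Therefore,
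\[
q^2\E[\psi_i\ip{Bu_i}{u_i}]=\E\tr(BD^2\psi_i)=q\E[\psi_i\ip{u_i}{W}]\to\frac{a_iV_i}{V}.
\]
On the other hand, by \eqref{stein},
\[
q^2\E[\psi_i\ip{\tau u_i}{u_i}]=q\E[\psi_i\ip{u_i}{x}]\to\frac{h_iV_i}{V}.
\]
Another application of the Cauchy--Schwarz inequality yields
\begin{equation}\label{R lower}
\cR\geq q^2\sum_i\E\left[\psi_i|\tau^{-\frac12}Bu_i|^2\right]\geq\sum_i\frac{\left(q^2\E[\psi_i\ip{Bu_i}{u_i}]\right)^2}{q^2\E[\psi_i\ip{\tau u_i}{u_i}]}=N+o(1).
\end{equation}

Put $X=\E\tr(DW-P)^2$ and $Y=\E|\nabla P|^2_\tau$. From \eqref{tensor ineq}, \eqref{Q lower} and \eqref{R lower}, we get
\[
X+\tfrac12Y\leq Q-N+o(1).
\]
From \eqref{tensor ineq}, \eqref{R lower} and \eqref{rigid ineq}, we get
\[
N+o(1)\leq\E\tr(DW)^2\leq2X+2\E\tr P^2\leq2X+2C_0\left(Y+|\E B|^2\right).
\]
Letting $q\to\infty$ and using \eqref{mean B}, we conclude that $N\leq C(Q-N+|m_2'|^2)$ with $C=C(n)$. This is \eqref{gap ineq}.
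\end{proof}

\section{Integration along Minkowski segments}
In this section, $c$ and $C$ denote positive constants depending only on $n$. For convex bodies $M$ and $L$, with the origin interior to $M$, put
\[
f_L=\frac{h_L}{h_M}-1,\quad \cN_L=n\int_{\bbS}f_L^2\,d\bar V_M,\quad \cD_L=n\int_{\bbS}f_L\,d\bar V_M-\log\frac{V(L)}{V(M)}.
\]
By Minkowski's inequality \cite[Thm. 7.2.1]{Sch14}, $\cD_L\geq0$. By its equality case, $\cD_L=\cN_L=0$ only if $L$ is a translate of $M$.

\begin{lemma}\label{near}
There is $\epsilon_1=\epsilon_1(n)>0$ with the following property. Let $M,K,L$ be convex bodies such that $\frac12\bbB\subset M\subset(n+2)\bbB$ and
\[
|m_1(M)|<\epsilon_1,\qquad \max|h_K-h_M|<\epsilon_1,\qquad \max|h_L-h_M|<\epsilon_1.
\]
Then
\begin{equation}\label{near1}
\cD_L-\tfrac12\cN_L\geq c(\cD_L+\cN_L)-C|m(L)-m(M)|^2,
\end{equation}
and likewise for $K$. Moreover, for $t\in[0,1]$,
\begin{multline}\label{near2}
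|(1-t)m(K)+tm(L)-m(M)|\leq C\int_{\bbS}|(1-t)f_K+tf_L|\,d\bar V_M\\
+C(1-t)(\cD_K+\cN_K)+Ct(\cD_L+\cN_L).
\end{multline}
\end{lemma}

\begin{proof}
All the quantities involved are continuous in the Hausdorff metric. By \cite[Thm. 2.4.15]{Sch14}, we may therefore assume that $M,K,L$ are simple, strongly isomorphic polytopes, at the cost of an arbitrarily small loss in the inclusions for $M$. Let $h$ and $h+a$ be the support numbers of $M$ and $L$. The polytopes $M_s=(1-s)M+sL$, $s\in[0,1]$, have the same normal fan and have support numbers $h+sa$. For small $\epsilon_1$, Lemma \ref{gap} applies to each of them. Let $Q(s)$, $N(s)$ and $m(s)$ be the quantities of Definition \ref{def poly} at $M_s$. By Taylor's formula,
\begin{equation}\label{taylor}
\cD_L=\int_0^1(1-s)Q(s)\,ds,\qquad \cN_L=N(0).
\end{equation}

We first show that
\begin{equation}\label{derivatives}
|m'|\leq C\epsilon_1,\qquad |m''|\leq C(Q+N),\qquad |N'|\leq C\epsilon_1(Q+N).
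\end{equation}
Fix $s$, and let $h_i$ now stand for the support numbers of $M_s$. Write $a_i=f_ih_i$, so that $|f_i|\leq C\epsilon_1$. Let $\chi$ be a monomial of degree $d\leq2$, and let $I=\int_{M_s}\chi\,dx$, viewed as a function of the support numbers. Its first derivative $I_i$ is the integral of $\chi$ over the $i$-th facet. For $i\neq j$, the second derivative $I_{ij}$ vanishes unless the $i$-th and $j$-th facets are adjacent. In that case, it is the integral of $\chi$ over their intersection, divided by the sine of the angle between $u_i$ and $u_j$. Thus $|I_i|\leq CV_i$, and $|I_{ij}|\leq CV_{ij}$ for $i\neq j$. By homogeneity, $\sum_jI_{ij}h_j=(n+d-1)I_i$. Consequently, for any numbers $g_i$,
\begin{multline}\label{bilinear}
\sum_{i,j}I_{ij}\,g_ih_i\,f_jh_j=(n+d-1)\sum_ig_if_ih_iI_i\\
-\sum_{i<j}h_ih_jI_{ij}(g_i-g_j)(f_i-f_j).
\end{multline}
Put $\cE=V^{-1}\sum_{i<j}h_ih_jV_{ij}(f_i-f_j)^2$. Taking $\chi=1$ and $g=f$, we find
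\[
Q=\cE-(n-1)N+(V'/V)^2,\quad\text{hence}\quad\cE\leq Q+(n-1)N.
\]
For general $\chi$, we have $|I'|\leq C\sqrt N\leq C\epsilon_1$ and, by \eqref{bilinear}, $|I''|\leq C(\cE+N)$. The entries of $m$ are quotients $I/V$, so the first two bounds in \eqref{derivatives} follow. For the third, we differentiate $NV=\sum_ia_i^2V_i/h_i$ and use \eqref{bilinear} with $\chi=1$ and $g=f^2$:
\[
(NV)'=(n-2)\sum_if_i^3h_iV_i-\sum_{i<j}h_ih_jV_{ij}(f_i+f_j)(f_i-f_j)^2.
\]
This gives $|N'|\leq C\epsilon_1(\cE+N)$, and \eqref{derivatives} is proved.

Now put $\Lambda=\int_0^1(1-s)(Q+N)\,ds$. Note that
\[
\int_0^1(1-s)\int_0^s(Q+N)(r)\,dr\,ds\leq\Lambda.
\]
So \eqref{derivatives} implies
\begin{equation}\label{N avg}
\left|\int_0^1(1-s)N(s)\,ds-\tfrac12\cN_L\right|\leq C\epsilon_1\Lambda.
\end{equation}
For small $\epsilon_1$, this and \eqref{taylor} give $\Lambda\leq2(\cD_L+\cN_L)$. With $\Delta=m(L)-m(M)$, we also obtain from \eqref{derivatives} that
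\begin{equation}\label{m taylor}
|\Delta-m'(0)|\leq C\Lambda,\qquad\int_0^1(1-s)|m'(s)-\Delta|\,ds\leq C\Lambda.
\end{equation}
Since $|m'(s)-\Delta|\leq C\epsilon_1$, the second bound yields
\[
\int_0^1(1-s)|m'(s)|^2\,ds\leq|\Delta|^2+C\epsilon_1\Lambda.
\]
We multiply \eqref{gap ineq} by $1-s$ and integrate. In view of \eqref{taylor} and \eqref{N avg},
\[
\cD_L\geq\frac{1+c}{2}\cN_L-C|\Delta|^2-C\epsilon_1(\cD_L+\cN_L).
\]
For small $\epsilon_1$, this implies \eqref{near1} with new constants.

Finally, $m'(0)$ is the value at $f_L$ of a linear map that depends only on $M$ and is bounded by $C$ times the norm of $L^1(\bar V_M)$. So \eqref{near2} follows from the first bound in \eqref{m taylor}, applied to $K$ and to $L$.
\end{proof}

Let $\mathcal I$ denote the set of centered convex bodies with $m_2=I$. By \cite[Thm. 4.1]{KLS95}, each $K\in\mathcal I$ satisfies $\bbB\subset K\subset(n+1)\bbB$. In particular, $\mathcal I$ is compact in the Hausdorff metric.

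\begin{lemma}\label{far}
For each $\epsilon>0$ there is $\eta=\eta(n,\epsilon)>0$ such that all $K,L\in\mathcal I$ with $\max|h_K-h_L|\geq\epsilon$ satisfy
\begin{gather}
\log V([h_K^{1-t}h_L^t])\geq(1-t)\log V(K)+t\log V(L)+\eta t(1-t),\label{far1}\\
n\int_{\bbS}\log\frac{h_L}{h_K}\,d\bar V_K\geq\log\frac{V(L)}{V(K)}+\eta,\label{far2}
\end{gather}
for all $t\in(0,1)$.
\end{lemma}

\begin{proof}
For distinct $K,L\in\mathcal I$, both inequalities of Theorem \ref{log thm} are strict. Indeed, equality would give $L=AK$ for a linear map $A$ that is diagonalizable with positive eigenvalues. Since $AA^T=m_2(L)=I$, this forces $A=I$.

If \eqref{far1} fails for every $\eta>0$, then there are triples $(K_j,L_j,t_j)$ violating it with $\eta=\frac1j$ and converging to some $(K,L,t)$ with $K\neq L$. By the strictness just noted and the continuity of Wulff shapes, $t\notin(0,1)$. By symmetry, we may assume $t=0$. Put $g=\log(h_L/h_K)$ and, for small $s\geq0$,
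\[
\omega(s)=\log V([h_K(1+sg)])-(1-s)\log V(K)-s\log V(L).
\]
Define $\omega_j$ in the same way from $K_j,L_j$. By Aleksandrov's variational lemma \cite[Sec. 7.5]{Sch14} and the strict logarithmic Minkowski inequality, $\omega'(0)>0$. So there are $s,\kappa>0$ such that $\omega_j(s)\geq\kappa s$ for large $j$. The function $\omega_j$ vanishes at $0$, and it is concave by the Brunn--Minkowski inequality. Hence $\omega_j(t_j)\geq\kappa t_j$ for large $j$. Since $e^r\geq1+r$, this contradicts the choice of the triples.

Inequality \eqref{far2} follows by differentiating \eqref{far1} at $t=0$.
\end{proof}

We can now prove Theorem \ref{main}. Equality clearly holds for dilates. Both inequalities are invariant under applying one linear map to $K$ and $L$. Dilating $L$ leaves \eqref{Mink} unchanged, and it turns \eqref{BM} into the same inequality with another value of $t\in(0,1)$. We may therefore assume that $K,L\in\mathcal I$ and $K\neq L$, and we have to prove the strict inequalities. Let $\epsilon=\epsilon(n)\in(0,1)$ be a small constant, to be fixed below, and let $-\epsilon<p<0$.

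Suppose first that $\max|h_K-h_L|<\epsilon$. For $t\in[0,1)$, put $M=(1-t)\cdot K+_pt\cdot L$. Then $(1-\epsilon)K\subset M\subset(1+\epsilon)K$. So $|f_K|,|f_L|\leq C\epsilon$, and
\[
\Delta:=m(K)-m(M)=m(L)-m(M)\quad\text{satisfies}\quad|\Delta|\leq C\epsilon.
\]
In particular, Lemma \ref{near} applies when $\epsilon$ is small. For $|f|\leq\frac12$ we have
\begin{equation}\label{expansion}
\left|(1+f)^p-1-pf-\tfrac12p(p-1)f^2\right|\leq C|p||f|^3.
\end{equation}
Using this, $e^r\geq1+r$ and \eqref{near1}, we obtain for small $\epsilon$ that
\begin{equation}\label{key}
\begin{split}
\left(\frac{V(L)}{V(M)}\right)^{\frac pn}-\int_{\bbS}(1+f_L)^p\,d\bar V_M&\geq\frac{|p|}{n}\left(\cD_L-\frac{1+C\epsilon}{2}\cN_L\right)\\
&\geq\frac{|p|}{n}\left(c(\cD_L+\cN_L)-C|\Delta|^2\right),
\end{split}
\end{equation}
and likewise for $K$. For $t=0$ we have $M=K$ and $\Delta=0$. Since $K$ and $L$ are distinct and centered, they are not translates of each other, so $\cD_L+\cN_L>0$. As $p<0$, \eqref{key} is then the strict form of \eqref{Mink}.

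For $t\in(0,1)$, put $\Gamma=(1-t)(\cD_K+\cN_K)+t(\cD_L+\cN_L)$. It is positive, because $K$ and $L$ cannot both be translates of $M$. The support function of a Wulff shape agrees with the defining function almost everywhere with respect to its surface area measure \cite[Sec. 7.5]{Sch14}. Hence
\begin{equation}\label{contact}
(1-t)(1+f_K)^p+t(1+f_L)^p=1\quad\bar V_M\text{-a.e.}
\end{equation}
By \eqref{expansion}, it follows that $|(1-t)f_K+tf_L|\leq C((1-t)f_K^2+tf_L^2)$ almost everywhere. Now \eqref{near2} gives $|\Delta|\leq C\Gamma$, and so $|\Delta|^2\leq C\epsilon\Gamma$. We add the two versions of \eqref{key} with weights $1-t$ and $t$, and use \eqref{contact}:
\[
(1-t)\left(\frac{V(K)}{V(M)}\right)^{\frac pn}+t\left(\frac{V(L)}{V(M)}\right)^{\frac pn}-1\geq\frac{|p|}{n}(c-C\epsilon)\Gamma.
\]
We fix $\epsilon$ so small that the right-hand side is positive. This is the strict form of \eqref{BM}.

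Suppose next that $\max|h_K-h_L|\geq\epsilon$, and let $\eta$ be given by Lemma \ref{far}. Any random variable $X$ with $|X|\leq\log(n+1)$ satisfies $\E e^{p(X-\E X)}\leq1+Cp^2\Var X$, and therefore
\begin{equation}\label{means}
\frac1p\log\E e^{pX}\geq\E X-C|p|\Var X.
\end{equation}
Take $X=\log(h_L/h_K)$ on $(\bbS,\bar V_K)$. Then \eqref{means} and \eqref{far2} give the strict form of \eqref{Mink} as soon as $C|p|<\eta$. Next, fix $u\in\bbS$ and let $X$ take the values $\log h_K(u)$ and $\log h_L(u)$ with probabilities $1-t$ and $t$. Then \eqref{means} shows that
\[
(1-t)\cdot K+_pt\cdot L\supset e^{-C|p|t(1-t)}[h_K^{1-t}h_L^t].
\]
By \eqref{far1}, the volume of the left-hand side exceeds $V(K)^{1-t}V(L)^t$ as soon as $C|p|<\eta$, and this geometric mean dominates the right-hand side of \eqref{BM}. Theorem \ref{main} is thus proved with $p_n=-\min\{\epsilon,\eta/C\}$.

We turn to Theorem \ref{unique}. If $S_{p,K}=S_{p,L}$, then
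\[
\int_{\bbS}\left(\frac{h_L}{h_K}\right)^p\,d\bar V_K=\frac{1}{nV(K)}\int_{\bbS}h_L^p\,dS_{p,L}=\frac{V(L)}{V(K)}.
\]
Since $p<0$, \eqref{Mink} implies $V(L)\leq V(K)$. Exchanging $K$ and $L$, we see that the volumes agree and that equality holds in \eqref{Mink}. Hence $K=L$, which proves (1). If $K$ is centered and $S_{p,K}$ is even, then $K$ and $-K$ have the same $L_p$-surface area measure and the same moments. So (2) follows from (1).

For Corollary \ref{cap}, let $K$ be the union of $\widehat\Sigma$ and its mirror image in $\{x_n=0\}$. As $\theta<\frac\pi2$, the hypersurface $\Sigma$ is the graph of a concave function that vanishes on the boundary of its domain. Thus $K$ is a convex body, and it is centered when $\Sigma$ is. The measure $S_{p,K}$ is the sum of the measure with density $\phi$ on $\bbS_\theta$ and its mirror image, and $m_2(K)$ is a positive multiple of the block matrix $\operatorname{diag}(J(\Sigma),1)$. So the first assertion follows from Theorem \ref{unique}(1). If $\phi$ is even, then $S_{p,K}$ is an even measure, and $K=-K$ by Theorem \ref{unique}(2). Together with the mirror symmetry of $K$, this says that $\Sigma$ is even.

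\begin{rem}\label{hexagon}
Theorem \ref{main} does not extend to $p<-2$ in any dimension. Let $H_s\subset\bbR^2$ be the hexagon with the edge normals of a regular hexagon and with support numbers alternating between $1+s$ and $1-s$. Its area is $2\sqrt3(1-3s^2)$. By its threefold symmetry, it is centered and $m_2(H_s)$ is a multiple of the identity. Choose $b_s>0$ so that $m_2$ is also a multiple of the identity for $K_s=H_s\times[-b_s,b_s]^{n-2}$. Since $H_{-s}=-H_s$, we have $b_s=b_0+O(s^2)$. For $K=K_0$ and $L=K_s$, the logarithms of the two sides of \eqref{Mink} are
\[
\frac{p-1}{n}s^2+\frac{n-2}{n}\log\frac{b_s}{b_0}+O(s^3)\quad\text{and}\quad-\frac3ns^2+\frac{n-2}{n}\log\frac{b_s}{b_0}+O(s^3).
\]
So \eqref{Mink} requires $p\geq-2$.
\end{rem}

\end{document}
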